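\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}

\newcommand\C{{\mathbb C}}
\newcommand\R{{\mathbb R}}
\newcommand\Z{{\mathbb Z}}
\newcommand\g{\mathfrak{g}}
\newcommand\h{\mathfrak{h}}
\newcommand\sym{\mathfrak{sym}}
\newcommand\op[1]{\operatorname{#1}}

\begin{document}

\title{Symmetry bounds for almost complex structures\\ without classification of Nijenhuis tensors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give short proofs of Kruglikov's theorems on the size of the symmetry pseudogroup of an almost complex structure. The stabilizer of a surjective Nijenhuis tensor is totally real in $\mathfrak{gl}(n,\C)$, and this bounds the dimension of the symmetry algebra by $n^2+2n-1$. For $n=3$ this is the sharp bound $14$. The two $G_2$-invariant structures attaining it are identified without a list of normal forms and without computing structure constants. The bound on the functional rank reduces to counting Hamiltonian polynomials.\footnote{MSC numbers: 32Q60, 53C15; 53C30. Keywords: almost complex structure, symmetry, Nijenhuis tensor, exceptional group $G_2$.}
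\end{abstract}

\section*{Introduction and Results}

Throughout, $M$ is a connected smooth manifold of dimension $2n\ge4$ with an almost complex structure $J$, and
$$
N(\xi,\eta)=[J\xi,J\eta]-J[\xi,J\eta]-J[J\xi,\eta]-[\xi,\eta]
$$
is its Nijenhuis tensor. Write $G$ for the pseudogroup of local symmetries of $J$, and $\sym(U)$ for the Lie algebra of vector fields $X$ on $U$ with $L_XJ=0$. By $\dim G$ we mean the supremum of $\dim\sym(U)$ over connected open sets $U\subset M$.

Kruglikov's paper \cite{K} opens with three theorems on the size of $G$, and we prove them here. Call $J$ \emph{non-degenerate} if the following holds at every point, as in the regular setting of \cite{K}. For $n>2$, the map $N:\Lambda^2TM\to TM$ is onto. For $n=2$, the image $\Pi=\op{Im}N$ has rank $2$ and its derived distribution has rank $3$.

\begin{theorem}\label{A}
A non-degenerate structure has $\dim G<\infty$. More precisely, $\dim G\le4$ for $n=2$, and $\dim G\le n^2+2n-1$ for $n>2$.
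\end{theorem}

For general $n$ the estimate in \cite{K} is $\dim G<2(n^2+n)$. Without non-degeneracy $G$ may be infinite-dimensional, and its size is measured by counting Taylor coefficients (see \S\ref{S1}).

\begin{theorem}\label{B}
At a point where $N\ne0$, the elements of $G$ depend on at most $\sigma$ complex functions of $n-1$ arguments. Here $\sigma=n-1$ if $n=2,3$, and $\sigma=n-2$ if $n>3$.
\end{theorem}

The third theorem describes the extremal structures in low dimensions. The two models in it are recalled in \S\ref{S4}.

\begin{theorem}\label{C}
Let $J$ be non-degenerate.

{\rm(i)} For $n=2$ we have $\dim\op{Aut}(M,J)\le\dim G\le4$. If $\dim\op{Aut}(M,J)=4$, then $(M,J)$ or a double cover of it is a Lie group with a left-invariant structure.

{\rm(ii)} For $n=3$ we have $\dim\op{Aut}(M,J)\le\dim G\le14$. If $U$ is connected and $\dim\sym(U)=14$, then $(U,J)$ is locally isomorphic to $S^6$ with its $G_2^c$-invariant structure or to $S^{2,4}$ with its $G_2^n$-invariant structure. If $\dim\op{Aut}(M,J)=14$, then $(M,J)$ is globally isomorphic to one of them.
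\end{theorem}

Part (i) is stated in \cite{K} without the double cover. That version is false: \S\ref{S3} contains a compact example that is not diffeomorphic to any Lie group. The version above agrees with the result of Bozzetti and Medori \cite[\S3]{BM}. The bound $4$ goes back to Kim and Lee \cite{KiL}.

The hard part of these theorems is Theorem \ref{C}(ii). The proof in \cite{K} starts from a classification of the non-degenerate Nijenhuis tensors into four families and examines their stabilizers, including those at exceptional parameters. It then writes out the brackets of a $14$-dimensional algebra, solves the Jacobi identities and recognizes $G_2$. The later papers \cite{AKW,KW1} rely on this result and on the same classification. We replace it by three observations.
\begin{itemize}
\item The stabilizer $\g_1$ of a surjective $N$ satisfies $\g_1\cap i\g_1=0$. This gives both finiteness and the bound $14$, using nothing special to dimension $6$.
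\item For $n=3$ the tensor $N$ is encoded by a sesquilinear form. If $\dim\g_1=8$, Schur's lemma makes this form Hermitian, so only its signature can vary.
\item A $14$-dimensional symmetry algebra is determined by $N$ at one point. It is therefore the algebra of one of the two known models.
\end{itemize}
For Theorem \ref{B}, one count of polynomials replaces the analysis of characteristic varieties and kernel bundles in \cite{K}.

Several ingredients are borrowed. The use of antilinearity to kill the prolongation, the $2$-form in the proof of Theorem \ref{B}, the frame in dimension $4$ and the splitting of the symmetry algebra under its isotropy all appear in \cite{K}. We include their proofs and claim no novelty for them. The sesquilinear form is a variant of Bryant's matrix description of $N$ \cite[\S2.1]{B}. For para-complex structures in dimension $6$, Kruglikov and Winther \cite{KW2} obtained the bound $14$ without normal forms, by constructing invariant volume forms. The trace computation in Lemma \ref{L3} is a counterpart of their argument. The order three automorphism in Lemma \ref{L4} is the standard device of Wolf and Gray \cite{WG}.

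Section \ref{S2} proves Theorem \ref{A} for $n>2$ and Theorem \ref{B}. Section \ref{S3} treats $n=2$, and Sections \ref{S4}--\ref{S5} complete Theorem \ref{C}. The sub-maximal models and the topological obstructions of \cite{K} are not discussed.

\section{Background: Symbols and transitive actions}\label{S1}

Fix $x\in M$ and regard $T=T_xM$ as a complex vector space, with $i$ acting as $J$. The tensor $N$ is antilinear in each argument, so the span $W\subset T$ of its values is a complex subspace. A real endomorphism $A$ of $T$ acts on $J$ and $N$ by
$$
A\cdot J=AJ-JA,\qquad (A\cdot N)(\xi,\eta)=AN(\xi,\eta)-N(A\xi,\eta)-N(\xi,A\eta).
$$
The \emph{symbol} at $x$ is the real Lie algebra
$$
\g_1=\{A\in\op{End}_\C(T):A\cdot N=0\}.
$$
Its \emph{prolongation} $\g_k$ is the space of real homogeneous polynomial maps $P:T\to T$ of degree $k$ with $dP_z\in\g_1$ for all $z\in T$. Dimensions are real unless marked otherwise.

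An infinitesimal symmetry $X$ of $J$ also preserves $N$. In a chart this reads
\begin{equation}\label{Lie}
dX\cdot J=\partial_XJ,\qquad dX\cdot N=\partial_XN.
\end{equation}
Center the chart at $x$. If $X=P+O(|z|^{k+1})$ with $P$ homogeneous of degree $k\ge1$, then the terms of degree $k-1$ in (\ref{Lie}) give $P\in\g_k$. The same comparison applies to a transformation $z+P(z)+O(|z|^{k+1})$ in $G$ with $k\ge2$, and to formal symmetries. Thus $\dim\g_k$ bounds the number of Taylor coefficients of order $k$ that remain free once those of lower order are fixed.

A holomorphic function of $n-1$ variables has $d_k=\binom{k+n-2}{k}$ complex coefficients of order $k$. The meaning of Theorem \ref{B}, in the formal sense used in \cite{K}, is that the free coefficients of symmetries are asymptotically no more numerous than those of $\sigma$ such functions. So it suffices to prove
\begin{equation}\label{growth}
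\tfrac12\dim\g_k\le\sigma\,d_k+o(d_k),\qquad k\to\infty.
\end{equation}

Besides Schur's lemma and Weyl's complete reducibility theorem, we use two classical facts on transformation groups \cite{P}; for the first see also \cite[Theorem I.3.1]{Ko}.

\smallskip\noindent
\emph{Palais' theorem.} If the generators of the one-parameter subgroups of a group of diffeomorphisms lie in a finite-dimensional Lie algebra of vector fields, then the group is a Lie transformation group and these generators form its Lie algebra. In particular, if $\dim G<\infty$, then $\op{Aut}(M,J)$ is a Lie group of dimension at most $\dim G$.

\smallskip\noindent
\emph{Lie's theorem.} Suppose that a finite-dimensional Lie algebra acts on two manifolds, transitively at points $x$ and $x'$ and with the same isotropy subalgebra there. Then a local diffeomorphism taking $x$ to $x'$ intertwines the two actions.

\section{Finiteness and functional rank}\label{S2}

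\begin{lem}\label{L1}
{\rm(a)} If both $A$ and $iA$ lie in $\g_1$, then $A(W)=0$.

{\rm(b)} For $k\ge2$, every $P\in\g_k$ is holomorphic and constant along $W$.
\end{lem}

\begin{proof}
(a) In the equation $AN(\xi,\eta)=N(A\xi,\eta)+N(\xi,A\eta)$, replacing $A$ by $iA$ multiplies the left side by $i$ and the right side by $-i$. Hence both sides vanish.

(b) The differential of $P$ is complex linear, so $P$ is holomorphic. If $c^{k-1}=i$, then $i\,dP_z=dP_{cz}\in\g_1$. Now apply (a) to $dP_z$.
\end{proof}

\begin{lem}\label{L2}
If $W=T$, then $\g_1\cap i\g_1=0$ and $\dim\g_1\le n^2-1$.
\end{lem}

\begin{proof}
The first claim is Lemma \ref{L1}(a), and it gives $\dim\g_1\le n^2$. In case of equality $\g_1\oplus i\g_1=\op{End}_\C(T)$, so ${\bf1}=A+iB$ with $A,B\in\g_1$. For $C\in\g_1$ we get $[A,C]+i[B,C]=0$, hence $[A,C]=[B,C]=0$. Thus $A$ and $B$ commute with all of $\op{End}_\C(T)$ and are scalars. But a scalar $c$ acts on $N$ as multiplication by $c-2\bar c$, which vanishes only for $c=0$. So $A=B=0$, a contradiction.
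\end{proof}

\begin{proof}[Proof of Theorem \ref{A} for $n>2$]
Let $U$ be connected and $X\in\sym(U)$. Differentiating (\ref{Lie}) along constant vectors $\xi$ expresses
$$
d^2X(\xi,\cdot)\cdot J\quad\text{and}\quad d^2X(\xi,\cdot)\cdot N
$$
linearly through $X$ and $dX$. This is a linear system for $d^2X$ with smooth coefficients. Its kernel at any point is $\g_2$, which is zero by Lemma \ref{L1}(b). An injective bundle map has a smooth left inverse, so $d^2X$ is a linear function of $(X,dX)$ with smooth coefficients.

Consequently $(X,dX)$ solves a homogeneous linear ODE along every curve in the chart, and $X$ is determined on $U$ by its $1$-jet at any point $x\in U$. In other words, the isotropy representation
\begin{equation}\label{iso}
\h=\{X\in\sym(U):X(x)=0\}\longrightarrow\g_1,\qquad X\mapsto-dX_x,
\end{equation}
is injective. By Lemma \ref{L2}, $\dim\sym(U)\le2n+\dim\g_1\le n^2+2n-1$.
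\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Let $k\ge2$. By Lemma \ref{L1}(b), the elements $P\in\g_k$ are holomorphic polynomials on $T/W$. If $\dim_\C W\ge2$, they depend on at most $n-2$ variables, and $\dim\g_k=o(d_k)$.

Otherwise $W=\C w$ and $N(\xi,\eta)=\overline{\omega(\xi,\eta)}\,w$ for a complex bilinear $2$-form $\omega\ne0$. Its kernel $Z$ has $\dim_\C Z\le n-2$. Since $dP_z(w)=0$, the condition $dP_z\in\g_1$ becomes
$$
\omega(dP_z\xi,\eta)+\omega(\xi,dP_z\eta)=0.
$$
This says that the $1$-form $\omega(P,\cdot)$ is closed. So $\omega(P,\cdot)=dH$ for a unique homogeneous holomorphic polynomial $H$ of degree $k+1$.

Clearly $H$ is constant along $Z$. It is also constant along $W$, because $\partial_wH$ is homogeneous of positive degree and $d(\partial_wH)=\omega(\partial_wP,\cdot)=0$. The kernel of $P\mapsto H$ consists of $Z$-valued polynomials on $T/W$. Therefore
$$
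\tfrac12\dim\g_k\le d_k\dim_\C Z+\dim_\C S^{k+1}\bigl(T/(W+Z)\bigr)^*.
$$
If $Z\not\subset W$, the last term is $o(d_k)$, and the coefficient of $d_k$ is at most $n-2$. If $Z\subset W$, the last term is $d_{k+1}=d_k+o(d_k)$, and the coefficient is $1+\dim_\C Z\le\min(2,n-1)$. Both bounds are at most $\sigma$, which proves (\ref{growth}).
\end{proof}

\section{Non-degenerate structures in dimension 4}\label{S3}

\begin{proof}[Proof of Theorem \ref{A} for $n=2$ and of Theorem \ref{C}(i)]
Let $\xi$ be a nowhere zero local section of the complex line bundle $\Pi$. The class of $[\xi,J\xi]$ modulo $\Pi$ is non-zero. It depends only on the value of $\xi$ at the point, and is multiplied by $|c|^2$ when $\xi$ is multiplied by $c\in\C$. Since $N$ vanishes on $\Pi\times\Pi$ but not on a complex basis of $T$, the formula
$$
N(\xi,[\xi,J\xi])=\lambda(\xi)\,\xi
$$
defines a smooth function $\lambda:\Pi\setminus0\to\C\setminus0$ with $\lambda(c\xi)=\bar c^{\,2}\lambda(\xi)$. Hence $\{\lambda=1\}$ is a double cover of $M$. Each local section $\xi$ of this cover gives a frame
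$$
\xi,\quad J\xi,\quad[\xi,J\xi],\quad J[\xi,J\xi].
$$
An infinitesimal symmetry commutes with this frame. Its zero set is invariant under the flows of the frame, so it is open as well as closed. Thus $\dim G\le4$, and Palais' theorem applies.

Suppose that the identity component $K$ of $\op{Aut}(M,J)$ has dimension $4$. A connected component $\hat M$ of the cover carries the lift of $J$ and a global frame, both preserved by $K$. The fixed set in $\hat M$ of an element of $K$ is again open and closed, so $K$ acts freely on $\hat M$. All orbits are then open, and there is only one. Thus $\hat M\simeq K$, and the lifted structure is left-invariant.
\end{proof}

\noindent{\bf Example.} The double cover cannot be omitted. Take a basis of the Lie algebra of $SU(2)\times S^1$ with $[e_1,e_2]=e_3$, $[e_2,e_3]=e_1$, $[e_3,e_1]=e_2$ and $e_4$ central. Define a left-invariant structure by $Je_1=2e_2$, $Je_3=e_4$. Then $N(e_1,e_3)=-3e_2$, so $\Pi=\langle e_1,e_2\rangle$ and $J$ is non-degenerate.

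The element $\exp(\pi e_3)$ has order $4$, and its adjoint action $\op{diag}(-1,-1,1,1)$ commutes with $J$. So $J$ descends to a homogeneous structure on $M=(SU(2)/\Z_4)\times S^1$, and $\dim\op{Aut}(M,J)=4$. The fundamental group of a compact connected $4$-dimensional Lie group embeds in the center of $\R^4$ or of $SU(2)\times\R$, so it has no element of order $4$. Since $\pi_1(M)=\Z_4\times\Z$, the manifold $M$ is not a Lie group.

\section{Nijenhuis tensors in dimension 6}\label{S4}

We first recall the two classical models \cite{Gr,Ka}. Let $S$ be the set of vectors with $\langle y,y\rangle=1$ in the imaginary octonions or in the imaginary split octonions. Thus $S=S^6$ or $S=S^{2,4}\simeq S^2\times\R^4$, and $S$ is simply connected. The vector product defines an almost complex structure $J_yv=y\times v$, which the antipodal map takes to $-J$.

The $14$-dimensional automorphism group of the algebra, $G_2^c$ or $G_2^n$, acts transitively on $S$ by linear maps preserving $J$. The stabilizer of $y$ is $SU(3)$ or $SU(1,2)$ respectively, with the standard action on $T_yS=y^\perp\simeq\C^3$. In particular, it fixes only the points $\pm y$ of $S$. The Nijenhuis tensor $N(u,v)=-4\,y\times(u\times v)$ is non-zero, and it is onto because the stabilizer acts irreducibly. By Lemma \ref{L2}, the symbols of the two models are exactly $\mathfrak{su}(3)$ and $\mathfrak{su}(1,2)$.

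\begin{lem}\label{L3}
Let $n=3$, $W=T$ and $\dim\g_1=8$. Then $(T,J,N)$ is isomorphic to the corresponding triple at a point of $S^6$ or of $S^{2,4}$.
\end{lem}

\begin{proof}
The map $N:\Lambda_\C^2T\to T$ is an antilinear bijection. Choose a complex volume form $\Omega$ on $T$, and define a non-degenerate sesquilinear form $b$ by
\begin{equation}\label{b}
b\bigl(u,N(v,w)\bigr)=\Omega(u,v,w).
\end{equation}
The pair $(b,\Omega)$ determines $N$, and we are free to multiply both forms by the same non-zero complex number.

For $A\in\g_1$ with complex trace $t$, formula (\ref{b}) gives
$$
b(Au,v)+b(u,Av)=t\,b(u,v).
$$
In terms of the matrix $B$ of $b$, this is $A^\top+B\bar AB^{-1}=t\,{\bf1}$. Taking traces we get $t+\bar t=3t$, so $t=0$. Hence $\g_1$ preserves both $\Omega$ and $b$. By Lemma \ref{L2} and a dimension count, $\g_1\oplus i\g_1=\mathfrak{sl}_\C(T)$.

The form $b^*(u,v)=\overline{b(v,u)}$ is also $\g_1$-invariant, so $b^*=cb$ by Schur's lemma. Here $|c|=1$, since $b^{**}=b$. After multiplying the pair $(b,\Omega)$ by a suitable square root of $c$, the form $b$ is Hermitian of signature $(3,0)$ or $(1,2)$.

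Multiplying the pair by $r>0$ multiplies the volume of a $b$-orthonormal basis by $r\cdot r^{-3/2}$, so we can make this volume have modulus $1$. Changing the phase of one basis vector makes it equal to $1$. Thus there are at most two triples $(T,J,N)$ up to isomorphism, one for each signature. The two models have non-isomorphic symbols, so they realize both.
\end{proof}

\section{Maximally symmetric structures for $n=3$}\label{S5}

Let $n=3$, let $J$ be non-degenerate, and suppose that $\g=\sym(U)$ has dimension $14$ for a connected open set $U$. At every $x\in U$ the isotropy $\h$ embeds in $\g_1$ by (\ref{iso}), and $\dim\g_1\le8$. Hence $\g$ is transitive at $x$ and $\h\simeq\g_1$ has dimension $8$. By Lemma \ref{L3}, $\h$ is $\mathfrak{su}(3)$ or $\mathfrak{su}(1,2)$, with the standard action on $T$.

Weyl's theorem provides an $\h$-invariant complement to $\h$ in $\g$. Evaluation at $x$ identifies it with $T$, so $\g=\g_1\oplus T$ as a $\g_1$-module.

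\begin{lem}\label{L4}
The bracket of $\g=\g_1\oplus T$ is determined by the triple $(T,J,N)$.
\end{lem}

\begin{proof}
Only the brackets of two elements of $T$ are in question. We complexify, with $i$ now denoting the scalar of the complexification:
$$
\g^\C=\g_1^\C\oplus V\oplus\bar V,\qquad V=T^{1,0},\qquad\g_1^\C\simeq\mathfrak{sl}(V),\qquad\bar V\simeq V^*.
$$
The connected group $SU(3)$ or $SU(1,2)$ acts on $\g_1\oplus T$, and it acts by automorphisms of $\g$ because its Lie algebra acts by derivations. Its central element $\varepsilon=e^{2\pi i/3}$ acts on the three summands as $1,\varepsilon,\varepsilon^2$. Therefore
$$
[V,V]\subset\bar V,\qquad[\bar V,\bar V]\subset V,\qquad[V,\bar V]\subset\g_1^\C.
$$

Regard $X,Y\in V$ as complex vector fields on $U$. They preserve $J$, so $[X,JY]=J[X,Y]=[JX,Y]$ and $N(X,Y)=[JX,JY]+[X,Y]$. The fields $JX-iX$ and $JY-iY$ vanish at $x$, and $J[X,Y]=-i[X,Y]$ at $x$. Thus at this point
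$$
0=[JX-iX,JY-iY]=[JX,JY]-3[X,Y].
$$
So the bracket on $V\times V$ equals $\frac14N$. By conjugation the same holds on $\bar V\times\bar V$.

Since $V\otimes V^*=\C\oplus\mathfrak{sl}(V)$, the equivariant maps $V\otimes\bar V\to\g_1^\C$ form a line. Fix a generator $\rho$ of it. Then $[u,\bar w]=c\,\rho(u,\bar w)$ for some constant $c$, and the Jacobi identity for $u,v\in V$, $\bar w\in\bar V$ reads
$$
\tfrac1{16}N\bigl(N(u,v),\bar w\bigr)=c\,\bigl(\rho(u,\bar w)v-\rho(v,\bar w)u\bigr).
$$
The left side is not identically zero, because $N(\Lambda^2V)=\bar V$ and $N(\Lambda^2\bar V)=V$. Hence at most one value of $c$ satisfies this identity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}(ii)]
The inequalities follow from Theorem \ref{A} and Palais' theorem.

Let $\dim\sym(U)=14$ and $x\in U$. Lemma \ref{L3} identifies $(T_xM,J,N)$ with the triple at a point $o$ of one of the models $S$. The algebra $\sym(S)$ is the Lie algebra of $G_2^c$ or $G_2^n$, since it contains it and has dimension at most $14$. By Lemma \ref{L4}, applied to $U$ and to $S$, our identification extends to an isomorphism $\sym(U)\simeq\sym(S)$ matching the isotropy subalgebras.

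Lie's theorem now gives a local diffeomorphism with $x\mapsto o$ that intertwines the two actions. The two almost complex structures are invariant and correspond at $x$, so they correspond near $x$. This proves the local statement.

Finally let $\dim\op{Aut}(M,J)=14$ and take $U=M$. Let $K$ be the universal cover of the identity component of $\op{Aut}(M,J)$. All its orbits in $M$ are open, so $M=K/H$, where $H$ is the stabilizer of $x$. Through the isomorphism $\sym(M)\simeq\sym(S)$, the group $K$ covers $G_2^c$ or $G_2^n$ and acts transitively on $S$. The stabilizer of $o$ has the same Lie algebra as $H$ and is connected, since $S$ is simply connected. So it is the identity component $H^0$, and we obtain an equivariant covering
$$
p:S=K/H^0\longrightarrow K/H=M
$$
which preserves the almost complex structures.

The fiber $p^{-1}(x)=H/H^0$ is fixed pointwise by $H^0$, because $H^0$ is normal in $H$. Hence it lies in $\{o,-o\}$. If $p(-o)=p(o)$, then $p(-y)=p(y)$ for all $y\in S$ by equivariance, and the antipodal map would preserve $J$. But that map takes $J$ to $-J$. So the fiber is a single point, and $p$ is an isomorphism.
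\end{proof}

\end{document}
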